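\documentclass[leqno]{amsart}
\usepackage{times}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{{\mathbf R}}
\def\Sch{{\mathcal S}}
\def\O{\mathcal O}
\def\D{\mathcal D}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{{\partial}}
\def\si{{\sigma}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}

\numberwithin{equation}{section}

\begin{document}

\title[Sharp rates for frequency saturated NLS]{Sharp convergence rates for the frequency saturated nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the size of the error made in the nonlinear Schr\"odinger equation when the frequencies of the density above $1/h$ are filtered out. The result holds in every dimension, for every odd power, and for every nonnegative Sobolev regularity down to and including the critical one. The error is smaller than the truncation error of the solution, by up to one full power of $h$. A logarithm appears for the cubic equation in $H^{(d-1)/2}(\R^d)$, $d\ge2$, and in no other case. The rates are attained in every ball of initial data. At positive supercritical regularity, the approximation diverges generically.
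\end{abstract}
\keywords{Nonlinear Schr\"odinger equation; frequency cut-off; Hartree equation; optimal error estimates}
\thanks{2020 \emph{Mathematics Subject Classification.} Primary 35Q55; Secondary 35A35, 35B30, 35B45, 35B65.}
\maketitle

\section{Introduction}

Let $d\ge1$ and $\si\ge1$ be integers, and let $\epsilon\in\{\pm1\}$. We compare the solution of the nonlinear Schr\"odinger equation
\begin{equation}\label{eq:nls}
i\d_tu+\Delta u=\epsilon|u|^{2\si}u,\quad x\in\R^d;\quad u_{\mid t=0}=u_0,
\end{equation}
with that of the frequency saturated equation introduced by Carles \cite{Ca},
\begin{equation}\label{eq:sat}
i\d_tu^h+\Delta u^h=\epsilon\big(\Pi_h(|u^h|^2)\big)^\si u^h;\quad u^h_{\mid t=0}=u_0.
\end{equation}
Here $h\in(0,1]$, and $\Pi_h$ is the Fourier multiplier with symbol $\chi(h\xi)$. Throughout, $\chi\in\Sch(\R^d)$ is even and real-valued, and $m\ge2$ is an integer such that
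\begin{equation}\label{eq:m}
\chi(\xi)=1+\O(|\xi|^m)\quad\text{as }\xi\to0.
\end{equation}
One may take $m=2$ as soon as $\chi(0)=1$. In the setting of \cite{Ca}, $\chi=1$ near the origin, and $m$ is as large as we please.

Scaling and Galilean invariance single out the range
\begin{equation}\label{eq:range}
s\ge\max(s_c,0),\qquad s_c=\frac d2-\frac1\si .
\end{equation}
Note that $s_c<0$ only for $d=\si=1$. Equation \eqref{eq:nls} is locally well-posed in $H^s(\R^d)$ in this range \cite{CW}, and exhibits norm inflation for $0<s<s_c$ \cite{BGT,CCT}. By contrast, \eqref{eq:sat} is globally well-posed in $L^2(\R^d)$ for all $d$, $\si$ and $\epsilon$ \cite[Theorem~2.1]{Ca}. Its accuracy is described by the following result, in which $[0,T]$ lies in the lifespan of $u$.

\begin{theorem}[From \cite{Ca}]\label{theo:Ca}
Assume that $\chi=1$ on the unit ball.\\
$1.$ Let $\si=1$. Then $u^h\to u$ in $L^\infty([0,T];L^2)$ if $d\le2$ and $u_0\in L^2$, and in $L^\infty([0,T];H^1)$ if $d=3$ and $u_0\in H^1$.\\
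$2.$ Let $d\le2$ or $(d,\si)=(3,1)$, and let $u_0\in H^s$ with $s>d/2$, $s\ge1$. On $[0,T]$, the error is $\O(h^s)$ in $L^2$. In $H^1$, it tends to zero and is $\O(h^{s-1})$.
\end{theorem}

For $\si=1$, \eqref{eq:sat} is the Hartree equation which serves as an intermediate step in the derivation of \eqref{eq:nls} from many-body dynamics. In that context, Chen and Holmer found that bilinear Strichartz estimates give almost one more power of $h$.

\begin{theorem}[From \cite{CH}]\label{theo:CH}
Let $d=3$ and $\si=\epsilon=1$, and assume that the convolution kernel of $\Pi_h$ is nonnegative. If $u_0\in H^s$ with $1\le s\le2$, then, as $h\to0$,
\[
\|u-u^h\|_{L^\infty(\R;H^1)}\lesssim h^s\big(\log(1/h)\big)^7.
\]
\end{theorem}

They also show that the power $h^s$ cannot be improved, and mention that the exponent $7$ can be lowered. Convergence of Hartree type equations in critical spaces on $\mathbf T^3$ is studied in \cite{AR}, and a different frequency truncation of \eqref{eq:nls} is analyzed in \cite{ORS}.
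\smallbreak

Our purpose is to find the exact order of the error in the whole range \eqref{eq:range}. Set
\begin{equation}\label{eq:omega}
\mu=\min\big(1,2\si(s-s_c)\big),\qquad
\omega(h)=\begin{cases}
h\log(e/h)&\text{if }\si=1,\ d\ge2,\ s=\frac{d-1}2,\\
h^\mu&\text{otherwise.}
\end{cases}
\end{equation}
We call the first alternative the \emph{logarithmic case}; there, $\mu=1$. If $\chi=1$ near the origin and $u_0\in H^s$, we prove that on every compact subinterval $[0,T]$ of the lifespan,
\begin{equation}\label{eq:intro}
\|u-u^h\|_{L^\infty([0,T];H^r)}\lesssim h^{s-r}\omega(h),\qquad 0\le r\le s,
\end{equation}
and that $u^h\to u$ in $H^s$ even when $s=s_c$ (Theorem~\ref{theo:main}). The estimate is global in time when $s_c\ge0$ and $u$ has finite scattering norm. For a general $\chi$, one adds $h^m$ to the right hand side. Conversely, the rate \eqref{eq:intro} is attained in every ball of $H^s$, for every $\chi$ (Theorem~\ref{theo:lower}).

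In particular, both rates in Theorem~\ref{theo:Ca} improve by exactly one power of $h$. In Theorem~\ref{theo:CH}, the logarithm can be removed for $1<s\le2$, while for $s=1$ the true rate is $h\log(1/h)$, and not $h$. We show in an appendix that for $0<s<s_c$, the family $u^h$ is unbounded in $H^s$ for generic data. We do not address the case $s=0<s_c$.
\smallbreak

The exponent $\mu$ is familiar from nonlinear smoothing, a phenomenon observed for \eqref{eq:nls} in \cite{Bo}. For cubic and quintic nonlinearities and $d\ge2$, the Duhamel term gains any number of derivatives strictly less than $\mu$ \cite{COS}; see \cite{CL} for higher powers. We need the endpoint, and a proof which loses no logarithm. As in \cite{CH}, we use bilinear estimates and norms of bounded variation. We use them only for the source term, and we propagate the error in ordinary Strichartz spaces. The logarithm that remains has a simple origin. A fast wave packet acquires a phase given by the integral of $|u|^2$ along a line, and functions in $H^{(d-1)/2}(\R^d)$ just fail to have $L^2$ traces on lines.

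\subsection*{Notations}
We set $n=2\si+1$, $\Pi_0={\rm Id}$, $U(t)=e^{it\Delta}$, and
\[
F_h(u)=\big(\Pi_h(|u|^2)\big)^\si u,\quad R_h=F_0-F_h,\quad
\D G(t)=-i\epsilon\int_0^tU(t-\tau)G(\tau)d\tau .
\]
We write $Uf$ for $t\mapsto U(t)f$. The Fourier transform in $x$ is unitary, and the \emph{spectrum} of a function is the support of this transform. The letters $L,M$ denote dyadic numbers $\ge1$. Fix an even $\varphi\in C_c^\infty(B(0,2);[0,1])$, equal to one on $B(0,1)$. The multiplier $P_{\le M}$ has symbol $\varphi(\xi/M)$. We agree that $P_{\le\lambda}=0$ for $\lambda<1$, and set $P_{>\lambda}=1-P_{\le\lambda}$ and $P_M=P_{\le M}-P_{\le M/2}$.

Constants implicit in $\lesssim$ and $\approx$ may depend on $d,\si,s,r,\chi,m$, but never on $h$. They do not depend on the time interval, except when $d=\si=1$, where they may depend on an upper bound for its length. Outside the appendix, $s$ satisfies \eqref{eq:range}.

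\section{From global well-posedness to uniform stability}\label{sec:stab}

\subsection{Function spaces}
Let
\[
q=2+\frac4d,\qquad a=\si(d+2),\qquad\text{so that}\quad\frac1{q'}=\frac1q+\frac{2\si}a .
\]
\begin{definition}
Let $I$ be a time interval. The space $S^r(I)$ consists of the functions in $C(I;H^r)$ for which
\[
\|u\|_{S^r}=\|u\|_{L^\infty(I;H^r)}+\|\jb\nabla^ru\|_{L^q(I\times\R^d)}
\]
is finite. We also set
\[
\|G\|_{N^r}=\|\jb\nabla^rG\|_{L^{q'}_{t,x}},\quad
\|u\|_Z=\|u\|_{L^a_{t,x}},\quad
\|u\|_W=\|\jb\nabla^su\|_{L^q_{t,x}}+\|u\|_Z,
\]
and, if $I=[0,T]$,
\[
\|u\|_{X^r}=\|u(0)\|_{H^r}+\|(i\d_t+\Delta)u\|_{N^r}.
\]
\end{definition}

The Strichartz estimates read $\|u\|_{S^r}\lesssim\|u\|_{X^r}$. By interpolation, $S^0$ controls $L^p_tL^b_x$ whenever $p\ge q$ and $2/p+d/b=d/2$. Sobolev embedding then gives
\begin{equation}\label{eq:sob}
S^\gamma\subset L^{q_\gamma}_{t,x},\qquad\frac{d+2}{q_\gamma}=\frac d2-\gamma,\quad0\le\gamma<\frac d2 .
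\end{equation}
Similarly,
\begin{equation}\label{eq:Z}
\|u\|_{Z(I)}\lesssim|I|^\theta\|u\|_{S^s(I)},
\end{equation}
where $\theta=0$ is allowed if $s_c\ge0$, and some $\theta>0$ is allowed if $s>s_c$. Indeed, $S^{s_c+2\theta}\subset L^p_tL^a_x$ with $1/p=1/a-\theta$. This holds for small $\theta\ge0$ if $s_c\ge0$, and for $\theta=1/4$ if $d=\si=1$.

\begin{lemma}\label{lem:prod}
Let $0\le r\le s$. Uniformly in $h\in[0,1]$,
\begin{align}
\|F_h(u)-F_h(v)\|_{N^r}&\lesssim(\|u\|_Z+\|v\|_Z)^{2\si-1}(\|u\|_{S^s}+\|v\|_{S^s})\|u-v\|_{S^r},\label{eq:lip}\\
\|F_h(u)-F_h(v)\|_{N^s}&\lesssim(\|u\|_W+\|v\|_W)^{2\si}\|u-v\|_W,\label{eq:lipW}\\
\|F_h(u)\|_{N^s}&\lesssim\|u\|_Z^{2\si}\|u\|_{S^s}.\label{eq:tame}
\end{align}
\end{lemma}
\begin{proof}
The operator $\Pi_h$ is the convolution with a measure whose total variation is bounded in $h$. Since our norms are translation invariant, it is enough to estimate products $f_0f_1\cdots f_{2\si}$ where, up to translation and conjugation, $f_0=u-v$ and each other factor is $u$ or $v$. The fractional Leibniz rule \cite{GO} states that
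\[
\|\jb\nabla^r(fg)\|_{L^p}\lesssim\|\jb\nabla^rf\|_{L^{b_1}}\|g\|_{L^{b_2}}+\|f\|_{L^{b_3}}\|\jb\nabla^rg\|_{L^{b_4}}
\]
for $r\ge0$ and exponents in $(1,\infty)$ with $1/p=1/b_1+1/b_2=1/b_3+1/b_4$. Iterating it and using H\"older's inequality in time, we get
\begin{align*}
\|f_0\cdots f_{2\si}\|_{N^r}&\lesssim\|\jb\nabla^rf_0\|_{L^q_{t,x}}\prod_{k\ge1}\|f_k\|_Z\\
&\quad+\|f_0\|_{L^{p_1}_{t,x}}\sum_{j\ge1}\|\jb\nabla^rf_j\|_{L^{p_2}_{t,x}}\prod_{k\ne0,j}\|f_k\|_Z,
\end{align*}
for finite $p_1,p_2$ with $1/p_1+1/p_2=1/a+1/q$. If $r\ge s_c$, take $(p_1,p_2)=(a,q)$ and use \eqref{eq:Z}. This yields \eqref{eq:lip}, as well as \eqref{eq:lipW} and \eqref{eq:tame}. If $r<s_c$, take $(p_1,p_2)=(q_r,q_{s_c-r})$ and use \eqref{eq:sob}.
\end{proof}

For $h=0$, these estimates give the local theory of \cite{CW} by the usual contraction argument. For $u_0\in H^s$, \eqref{eq:nls} has a unique maximal solution, defined on $[0,T_*)$, which belongs to $S^s([0,T])$ for all $T<T_*$. On each such interval, the solution exists for nearby data and depends continuously on them.

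The global solution $u^h\in C(\R;L^2)$ of \eqref{eq:sat} belongs to $S^s([0,T])$ for all finite $T$. Indeed, for fixed $h>0$, it solves a linear equation with the potential $\epsilon(\Pi_h|u^h|^2)^\si$. This potential belongs to $C(\R;W^{k,\infty})$ for all $k$, so it acts boundedly on $H^s$. Hence $u^h$ and $F_h(u^h)$ are in $C(\R;H^s)$, and the Strichartz estimates apply.

\subsection{Reduction to the source term}
The error $w^h=u-u^h$ satisfies
\begin{equation}\label{eq:w}
w^h=\D\big(F_h(u)-F_h(u^h)\big)+e^h,\qquad e^h=\D R_h(u).
\end{equation}

\begin{proposition}\label{prop:stab}
Let $0\le r\le s$, and let $u$ solve \eqref{eq:nls} with $\|u\|_{S^s([0,T])}\le A$. There exist $\eta_0,C>0$, depending on $u$ only through $A$, such that $\|e^h\|_{S^s}\le\eta_0$ implies
\[
\|w^h\|_{S^s}\le1\quad\text{and}\quad\|w^h\|_{S^r}\le C\|e^h\|_{S^r}.
\]
\end{proposition}
\begin{proof}
Let $\eta\in(0,1]$, and assume that $\|w^h\|_{S^s([0,t])}\le\eta$ for some $t\le T$. By \eqref{eq:Z}, we can split $[0,t]$ into intervals $J$ with $\|u\|_{Z(J)}\le\eta$, whose number is bounded in terms of $A$ and $\eta$. On each of them, $\|u^h\|_{Z(J)}\lesssim\eta$. By the Strichartz estimates and \eqref{eq:lip}, the function $z=w^h-e^h$ obeys
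\[
\|z\|_{S^r(J)}\lesssim\|z(\inf J)\|_{H^r}+\eta^{2\si-1}(A+1)\big(\|z\|_{S^r(J)}+\|e^h\|_{S^r(J)}\big).
\]
Fix $\eta$ so small that the term $\|z\|_{S^r(J)}$ on the right is absorbed. Since $z(0)=0$, induction on the intervals gives $\|w^h\|_{S^r([0,t])}\le C\|e^h\|_{S^r}$. The same holds with $s$ in place of $r$. If $C\eta_0\le\eta/2$, our assumption thus improves to $\|w^h\|_{S^s([0,t])}\le\eta/2$. By continuity, it holds up to $t=T$.
\end{proof}

\section{Convergence with the sharp rate}\label{sec:main}

Recall that $m$, $\mu$ and $\omega$ are defined in \eqref{eq:m} and \eqref{eq:omega}. Our main result is the following.

\begin{theorem}\label{theo:main}
Let $d,\si\ge1$ be integers, $\epsilon\in\{\pm1\}$, $s\ge\max(s_c,0)$ and $u_0\in H^s(\R^d)$. Let $T<T_*$ and $A\ge\|u\|_{S^s([0,T])}$.\\
$1.$ For $0\le r\le s$, there exist $C,h_0>0$ such that
\begin{equation}\label{eq:main}
\|u-u^h\|_{S^r([0,T])}\le C\big(h^{s-r}\omega(h)+h^m\big),\qquad0<h\le h_0.
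\end{equation}
The term $h^m$ can be dropped if $s-r+\mu\le m$, hence always if $\chi=1$ near the origin.\\
$2.$ If $0\le r\le s$ and $s-r+\mu<m$, then for fixed $u_0$ the left hand side of \eqref{eq:main} is $o(h^{s-r}\omega(h))$. In particular, $u^h\to u$ in $S^s([0,T])$, including when $s=s_c$.\\
$3.$ If $s_c\ge0$ and $s<r<s+\mu$, there exist $C,h_0>0$ such that
\[
\|u-u^h\|_{L^\infty([0,T];H^r)}\le Ch^{s-r}\omega(h),\qquad0<h\le h_0.
\]
The constant $C$ depends on $u$ only through $A$, and so does $h_0$ if $s>s_c$. If $s_c\ge0$, $T_*=\infty$ and $u\in L^{\si(d+2)}(\R_+\times\R^d)$, then all the statements hold with $T=\infty$.
\end{theorem}

\begin{example}
Let $\chi=1$ near the origin.
\begin{itemize}
\item If $s>d/2-1/(2\si)$, the error in $H^r$, $0\le r\le s$, is $\O(h^{s-r+1})$.
\item If $d=\si=1$ and $u_0$ is merely in $L^2$, the error in $L^2$ is $\O(h)$.
\item If $d=3$, $\si=1$ and $u_0\in H^1$, the error is $\O(h^2\log(1/h))$ in $L^2$, and $\O(h\log(1/h))$ in $H^1$.
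\item In the energy-critical cases $(d,\si)=(3,2)$ and $(4,1)$, with $u_0\in H^1$, the error is $o(h)$ in $L^2$ and $o(1)$ in $H^1$.
\end{itemize}
\end{example}

\begin{remark}
In the setting of Theorem~\ref{theo:CH}, the norm of $u$ in $L^5(\R\times\R^3)$ is bounded in terms of $\|u_0\|_{H^1}$; see \cite{CKSTT}. Taking $m=2$ and $r=1$, we obtain the global bounds $h^s$ for $1<s\le2$, and $h\log(1/h)$ for $s=1$.
\end{remark}

\begin{remark}
In the third point, $u$ and $u^h$ need not belong to $H^r$. Only their difference does.
\end{remark}

The theorem rests on the next lemma, which is proved in Section~\ref{sec:source}. Set
\begin{equation}\label{eq:rho}
\rho_M=\begin{cases}
\min(1,hM)^m\,\omega(1/M)&\text{if }s_c\ge0,\\
h\min(1,hM)^{m-1}&\text{if }d=\si=1.
\end{cases}
\end{equation}
For $u\in X^s$, let $\alpha_M=\|P_Mu\|_{X^s}$. Since $1<q'\le2$, the Littlewood--Paley and Minkowski inequalities give
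\begin{equation}\label{eq:LP}
\sum_M\alpha_M^2\lesssim\|u\|_{X^s}^2.
\end{equation}

\begin{lemma}\label{lem:source}
For all $u\in X^s([0,T])$ and $0\le r\le s$,
\begin{equation}\label{eq:source}
\|\D R_h(u)\|_{S^r}\lesssim\|u\|_{X^s}^{2\si}\Big(\sum_M\big(\rho_MM^{r-s}\alpha_M\big)^2\Big)^{1/2}.
\end{equation}
If $s_c\ge0$, then in addition, uniformly in $h\in[0,1]$ and $L$,
\begin{equation}\label{eq:smoothing}
\|P_L\D F_h(u)\|_{S^s}\lesssim\omega(1/L)\|u\|_{X^s}^n.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $\gamma=s-r+\mu$. If $M\ge1/h$, then $\rho_M\le\omega(h)$, because $\omega$ is nondecreasing. Thus $\rho_MM^{r-s}\le h^{s-r}\omega(h)$. If $M\le1/h$, then $\rho_MM^{r-s}=h^mM^{m-\gamma}$, with an extra factor $\log(eM)$ in the logarithmic case. This expression is nondecreasing in $M$ if $\gamma\le m$, and is $\O(h^m)$ if $\gamma>m$. Therefore \eqref{eq:LP} and \eqref{eq:source} yield, for all $u\in X^s$,
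\begin{equation}\label{eq:source2}
\|\D R_h(u)\|_{S^r}\lesssim\big(h^{s-r}\omega(h)+h^m\big)\|u\|_{X^s}^n.
\end{equation}
For fixed $M$, we have $\rho_M=\O(h^m)$. So if $\gamma<m$, dominated convergence in \eqref{eq:source} shows that the left hand side of \eqref{eq:source2} is $o(h^{s-r}\omega(h))$. This applies to $r=s$, since $\mu\le1<m$.

By \eqref{eq:tame}, the solution of \eqref{eq:nls} satisfies $\|u\|_{X^s}\lesssim A+A^n$. Hence $\|e^h\|_{S^s}\to0$, at a rate which depends only on $A$ if $s>s_c$. Proposition~\ref{prop:stab} now gives the first two points.

It also shows that $u^h$ is bounded in $S^s$ for $h\le h_0$, hence in $X^s$. Since $w^h=\D F_0(u)-\D F_h(u^h)$, we can combine \eqref{eq:smoothing} with the case $r=s$ of \eqref{eq:main}:
\[
\|P_Lw^h\|_{L^\infty H^r}\le CL^{r-s}\min\big(\omega(h),\omega(1/L)\big).
\]
If $0<r-s<\mu$, the sum over $L$ is $\O(h^{s-r}\omega(h))$. This is the third point.

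Finally, let $s_c\ge0$ and $u\in Z(\R_+)$. Splitting $\R_+$ into finitely many intervals on which $\|u\|_Z$ is small, we infer from \eqref{eq:tame} that the $S^s$ and $X^s$ norms of $u$ on $\R_+$ are finite. No constant above depends on $T$, and each $\alpha_M$ is bounded by its value on $\R_+$. We may therefore let $T\to\infty$.
\end{proof}

\section{Control of the source term by dispersive estimates}\label{sec:source}

In this section, $I=[0,T]$.

\subsection{A transfer principle}
For $\phi\in C(I;L^2)$, define
\[
|\phi|_p=\sup_{t_0<\dots<t_k}\Big(\sum_j\|\phi(t_{j+1})-\phi(t_j)\|_{L^2}^p\Big)^{1/p}.
\]
The next lemma is a form of the embedding $V^{p_1}\subset U^{p_2}$ from \cite{KT,HHK}, itself a relative of the Christ--Kiselev lemma \cite{CK}. We recall the short proof.

\begin{lemma}\label{lem:transfer}
Let $1\le p_1<p_2<\infty$, and let $\mathcal H$ be a closed subspace of $L^2$. Let $E$ be a lower semicontinuous seminorm on $L^\infty(I;L^2)$, with values in $[0,\infty]$. Assume that
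\begin{equation}\label{eq:atom}
E\Big(\sum_j\one_{J_j}Uf_j\Big)\le B\Big(\sum_j\|f_j\|_{L^2}^{p_2}\Big)^{1/p_2}
\end{equation}
for all finite families of disjoint intervals $J_j\subset I$ and all $f_j\in\mathcal H$. Then for all $\phi\in C(I;\mathcal H)$,
\[
E\big(U(\cdot)\phi(\cdot)\big)\lesssim B\big(\|\phi(0)\|_{L^2}+|\phi|_{p_1}\big).
\]
\end{lemma}
\begin{proof}
Normalize $\|\phi(0)\|_{L^2}+|\phi|_{p_1}=1$. Given $k\ge0$, let $t_0=0$, and let $t_{j+1}$ be the first time after $t_j$ at which $\|\phi(t)-\phi(t_j)\|_{L^2}=2^{-k}$. There are at most $2^{kp_1}$ such times. Let $\phi_k$ be the step function equal to $\phi(t_j)$ from $t_j$ until the next of these times. Then $\|\phi-\phi_k\|_{L^\infty L^2}\le2^{-k}$, and $\phi_{k+1}-\phi_k$ has $\O(2^{kp_1})$ steps, each of norm $\O(2^{-k})$. By \eqref{eq:atom},
\[
E(U\phi_0)\lesssim B,\qquad E\big(U(\phi_{k+1}-\phi_k)\big)\lesssim B\,2^{-k(1-p_1/p_2)}.
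\]
We sum over $k$ and use lower semicontinuity.
\end{proof}

We use the lemma in two ways. First, let $v\in X^0$. The dual Strichartz estimate on subintervals gives $|U(-\cdot)v|_{q'}\lesssim\|v\|_{X^0}$, and $q'<2$. So if $v$ takes its values in a $U$-invariant subspace $\mathcal H$,
\begin{equation}\label{eq:transfer}
\text{\eqref{eq:atom} with }p_2\ge2\quad\Longrightarrow\quad E(v)\lesssim B\|v\|_{X^0}.
\end{equation}
For each seminorm used below, \eqref{eq:atom} follows at once from the estimate for a single free solution, and lower semicontinuity follows from Fatou's lemma.

Second, define
\[
\|G\|_{Y^r}=\sup\Big(\sum_J\Big\|\int_JU(-t)G(t)dt\Big\|_{H^r}^2\Big)^{1/2},
\]
where the supremum is over finite partitions of $I$ into intervals $J$. We have $\|G\|_{Y^r}\lesssim\|G\|_{N^r}$. The lemma, with $p_1=2$, $p_2=q$ and $E=\|\cdot\|_{L^q_{t,x}}$, gives
\begin{equation}\label{eq:Y}
\|\D G\|_{S^r}\lesssim\|G\|_{Y^r},\qquad G\in N^r.
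\end{equation}

\subsection{Products in $L^2$}
Let $s_*=d/2-1/(2\si)$, so that $\mu=1-2\si(s_*-s)_+$. We write $x=(x_1,x')$, and we need four estimates for free solutions.

If $d\ge2$, $f$ has spectrum in $\{|\xi|\approx M\}$ and $g$ has spectrum in $\{|\xi|\le2L\}$ with $L\lesssim M$, the bilinear Strichartz estimate (\cite{Bo}; see \cite{KV} for all $d\ge2$) reads
\begin{equation}\label{eq:bil}
\|Uf\,Ug\|_{L^2_{t,x}}\lesssim L^{(d-1)/2}M^{-1/2}\|f\|_{L^2}\|g\|_{L^2}.
\end{equation}
If $d=1$, the identity of Ozawa and Tsutsumi \cite{OT} reads
\begin{equation}\label{eq:OT}
\big\||\d_x|^{1/2}\big(Uf\,\overline{Ug}\big)\big\|_{L^2(\R^2)}=c\|f\|_{L^2}\|g\|_{L^2}.
\end{equation}
If $f$ has spectrum in $\{|\xi_1|\gtrsim M\}$, we have the local smoothing estimate (see \cite{KPV,IK})
\begin{equation}\label{eq:kato}
\|Uf\|_{L^\infty_{x_1}L^2_{t,x'}}\lesssim M^{-1/2}\|f\|_{L^2}.
\end{equation}
It follows from the change of variable $\xi_1\mapsto|\xi|^2$ on $\{\pm\xi_1>0\}$ and Plancherel's theorem in $(t,x')$. The last estimate goes back to \cite{KR,KPV} for $d=1$, and frequency localized versions in higher dimensions appear in \cite{IK}. We prove the form that we need.

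\begin{lemma}\label{lem:max}
If $\si\ge2$, then $\|Uf\|_{L^{2\si}_{x_1}L^\infty_{t,x'}}\lesssim\|f\|_{H^{s_*}}$.
\end{lemma}
\begin{proof}
Convolution with $|x_1|^{-1/\si}$ maps $L^{(2\si)'}(\R)$ to $L^{2\si}(\R)$, by the Hardy--Littlewood--Sobolev inequality. By the $TT^*$ argument, it therefore suffices to show that, uniformly in $M$ and $t$,
\[
\Big|\int e^{ix\cdot\xi-it|\xi|^2}\jb\xi^{-d+1/\si}\varphi(\xi/M)^2d\xi\Big|\lesssim|x|^{-1/\si}.
\]
A dyadic decomposition turns the integral into $\sum_LL^{1/\si}k_L$, with
\[
k_L=\int e^{iLx\cdot\zeta-iL^2t|\zeta|^2}b_L(\zeta)d\zeta .
\]
The amplitudes $b_L$ are bounded in $C^\infty$ and supported in $\{|\zeta|\le2\}$, and they vanish on $\{|\zeta|\le1/2\}$ if $L\ge2$. Integration by parts gives $|k_L|\lesssim\jb{Lx}^{-1}$ if $|x|\ge8L|t|$, and also if $L\ge2$ and $|x|\le L|t|/2$. These terms contribute at most $\sum_LL^{1/\si}\jb{Lx}^{-1}\lesssim|x|^{-1/\si}$.

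Only $\O(1)$ values of $L$ remain, and they satisfy $|x|\le8L|t|$. For them, the dispersive estimate gives $|k_L|\lesssim\jb{L^2t}^{-d/2}\lesssim\jb{Lx}^{-1/2}$. Since $1/\si\le1/2$, we have $L^{1/\si}\jb{Lx}^{-1/2}\le|x|^{-1/\si}$.
\end{proof}

Fix a dyadic constant $C_0>4n$. We say that a function has \emph{frequency at most $M$} if its spectrum lies in $\{|\xi|\le C_0M\}$. It has \emph{frequency $M$} if its spectrum also lies in $\{\jb\xi\ge M/C_0\}$. In that case, $\|v\|_{X^0}\approx M^{-s}\|v\|_{X^s}$.

\begin{lemma}\label{lem:L2}
$1.$ Let $s_c\ge0$. If $v_0$ has frequency $M$ and $v_1,\dots,v_\si$ have frequency at most $M$, then
\[
\|v_0v_1\cdots v_\si\|_{L^2(I\times\R^d)}\lesssim\omega(1/M)^{1/2}\|v_0\|_{X^0}\prod_{j=1}^\si\|v_j\|_{X^s}.
\]
$2.$ If $d=1$, then $\big\||\d_x|^{1/2}(v_0\overline{v_1})\big\|_{L^2(I\times\R)}\lesssim\|v_0\|_{X^0}\|v_1\|_{X^0}$ for all $v_0,v_1\in X^0$.
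\end{lemma}
\begin{proof}
Applying \eqref{eq:transfer} with $p_2=2$ to one factor and then to the other, we extend \eqref{eq:bil} and \eqref{eq:OT} from free solutions to functions in $X^0$ with the same spectral localizations. This gives the second point.

In the first point, we have $2\si+2\ge q$, because $s_c\ge0$. So the case $M\le2C_0$ follows from H\"older's inequality and \eqref{eq:sob}. Assume now $M>2C_0$, so that $v_0$ has spectrum in $\{|\xi|\approx M\}$.

If $\si=1$, then $d\ge2$ and $s_*=(d-1)/2$. By \eqref{eq:bil} and \eqref{eq:LP},
\begin{align*}
\|v_0v_1\|_{L^2}&\lesssim M^{-1/2}\|v_0\|_{X^0}\sum_{L\lesssim M}L^{s_*-s}\|P_Lv_1\|_{X^s}\\
&\lesssim\Big(\frac1M\sum_{L\lesssim M}L^{2(s_*-s)}\Big)^{1/2}\|v_0\|_{X^0}\|v_1\|_{X^s}.
\end{align*}
The quantity in parentheses is comparable to $\omega(1/M)$ in each of the cases $s<s_*$, $s=s_*$ and $s>s_*$.

If $\si\ge2$, a smooth partition of unity at scale $M$ and a permutation of the coordinates reduce us to the case where $v_0$ has spectrum in $\{|\xi_1|\gtrsim M\}$. We apply \eqref{eq:transfer} to \eqref{eq:kato} with $p_2=2$, and to Lemma~\ref{lem:max} with $p_2=2\si$:
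\[
\|v_0\cdots v_\si\|_{L^2}\le\|v_0\|_{L^\infty_{x_1}L^2_{t,x'}}\prod_{j=1}^\si\|v_j\|_{L^{2\si}_{x_1}L^\infty_{t,x'}}
\lesssim M^{-1/2}\|v_0\|_{X^0}\prod_{j=1}^\si\|v_j\|_{X^{s_*}}.
\]
Since $\|v_j\|_{X^{s_*}}\lesssim M^{(s_*-s)_+}\|v_j\|_{X^s}$, the total power of $M$ is $-\mu/2$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:source}}
We have $R_h(u)=\mathcal R(u,\dots,u)$, where
\[
\mathcal R(u_1,\dots,u_n)=\Big(\prod_{j=1}^\si u_{2j-1}\overline{u_{2j}}-\prod_{j=1}^\si\Pi_h(u_{2j-1}\overline{u_{2j}})\Big)u_n .
\]

\noindent\emph{Step 1: one dyadic block.} Let $u_1,\dots,u_n$ have spectrum in $\{|\xi|\le2M\}$. We claim that
\begin{equation}\label{eq:block}
\|Q\mathcal R(u_1,\dots,u_n)\|_{Y^r}\lesssim\rho_MM^{r-s}\prod_{j=1}^n\|u_j\|_{X^s}
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(a)] one of the $u_j$ has frequency $M$, and $Q=P_{>M/C_0}$;
\item[(b)] two of the $u_j$ have frequency $M$, and $Q=P_{\le M/C_0}$.
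\end{itemize}
By duality, for every interval $J\subset I$,
\begin{equation}\label{eq:dual}
\Big\|\int_JU(-t)Q\mathcal R\,dt\Big\|_{H^r}\le\sup_v\Big|\int_J\int_{\R^d}\mathcal R\,\overline v\,dxdt\Big|.
\end{equation}
Here $v=Ug$, where $\|g\|_{H^{-r}}\le1$ and $g$ has frequency at most $M$; in case (a), $g$ has frequency $M$. Thus $\|v\|_{X^s}\lesssim M^{s+r}$. In both cases, two of the $2\si+2$ functions $u_1,\dots,u_n,v$ have frequency $M$.

Suppose first that $s_c\ge0$. On functions with spectrum in $\{|\xi|\le4M\}$, the operator $1-\Pi_h$ is the convolution with a measure of total variation $\O(\min(1,hM)^m)$. Indeed, if $hM\le1$, then by \eqref{eq:m} every derivative of $\zeta\mapsto(1-\chi(hM\zeta))\varphi(\zeta/4)$ is $\O((hM)^m)$. The difference of products in $\mathcal R$ telescopes into $\si$ terms, each containing a factor $(1-\Pi_h)(u_{2j-1}\overline{u_{2j}})$. Hence
\[
|\mathcal R(t,x)|\le\int\prod_{j=1}^n|u_j(t,x-y_j)|\,d\nu(y),\qquad\int d\nu\lesssim\min(1,hM)^m,
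\]
for some positive measure $\nu$ on $(\R^d)^n$.

Split the translates of the $u_j$, together with $v$, into two groups of $\si+1$ functions, each containing a function of frequency $M$. Let $G_y$ be the product over the group which does not contain $v$, and $H_{y,v}$ the other product. Then \eqref{eq:dual} is at most
\[
\sup_{y,v}\|H_{y,v}\|_{L^2(I\times\R^d)}\int\|G_y\|_{L^2(J\times\R^d)}d\nu(y).
\]
The function $G_y$ does not depend on $v$. We may thus take the $\ell^2$ norm over the intervals $J$ of a partition, and use Minkowski's inequality:
\[
\|Q\mathcal R\|_{Y^r}\lesssim\min(1,hM)^m\sup_y\|G_y\|_{L^2(I\times\R^d)}\sup_{y,v}\|H_{y,v}\|_{L^2(I\times\R^d)}.
\]
By Lemma~\ref{lem:L2}, this is $\lesssim\rho_MM^{-2s}M^{s+r}\prod_j\|u_j\|_{X^s}$, which proves \eqref{eq:block}.

Suppose now that $d=\si=1$. We use \eqref{eq:OT} on both sides of the multiplier, as is done in \cite{Ha} to solve nonlocal equations in $L^2(\R)$. We have $|1-\chi(h\xi)|\lesssim\rho_M|\xi|$ for $|\xi|\le4M$. By Plancherel's theorem, \eqref{eq:dual} is therefore bounded by a constant times
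\[
\rho_M\big\||\d_x|^{1/2}(u_1\overline{u_2})\big\|_{L^2(J\times\R)}\sup_v\big\||\d_x|^{1/2}(u_3\overline v)\big\|_{L^2(I\times\R)}.
\]
We take the $\ell^2$ norm in $J$ and apply the second point of Lemma~\ref{lem:L2}. Passing from $X^0$ to $X^s$ in the two functions of frequency $M$ again gains $M^{-2s}$, and \eqref{eq:block} follows.
\smallbreak

\noindent\emph{Step 2: summation.} Since $P_{\le M}u\to u$ in $X^s$, Lemma~\ref{lem:prod} shows that
\[
R_h(u)=\sum_MR^M,\qquad R^M=R_h(P_{\le M}u)-R_h(P_{\le M/2}u),
\]
with convergence in $N^s$, hence in $Y^r$. Each $R^M$ is a sum of $n$ terms $\mathcal R(u_1,\dots,u_n)$, in which one argument is $P_Mu$ and the others are $P_{\le M}u$ or $P_{\le M/2}u$.

The spectra of the functions $P_{>M/C_0}R^M$ have bounded overlap. By the definition of $Y^r$ and case (a),
\[
\Big\|\sum_MP_{>M/C_0}R^M\Big\|_{Y^r}^2\lesssim\sum_M\|P_{>M/C_0}R^M\|_{Y^r}^2\lesssim\|u\|_{X^s}^{4\si}\sum_M\big(\rho_MM^{r-s}\alpha_M\big)^2.
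\]
The remaining part $P_{\le M/C_0}R^M$ vanishes unless $M\ge C_0$, and then $P_Mu$ has spectrum in $\{|\xi|\ge M/2\}$. Decompose each of the other $n-1$ arguments by means of $P_{\le M/C_0}+P_{>M/C_0}$. The term in which all of them carry $P_{\le M/C_0}$ is annihilated by the outer $P_{\le M/C_0}$, because $2nM/C_0<M/2$. All the other terms fall under case (b). Therefore
\[
\sum_M\|P_{\le M/C_0}R^M\|_{Y^r}\lesssim\|u\|_{X^s}^{2\si-1}\sum_M\rho_MM^{r-s}\alpha_M\sum_{M/C_0\le L\le M}\alpha_L .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:LP}, this is bounded by the right hand side of \eqref{eq:source}. In view of \eqref{eq:Y}, this proves \eqref{eq:source}.

When $s_c\ge0$, the same argument applies to $F_h$ in place of $R_h$. The measure $\nu$ then has mass $\O(1)$, so $\rho_M$ is replaced by $\omega(1/M)$. Only the blocks with $M\gtrsim L$ contribute to $P_LF_h(u)$, and for them $\omega(1/M)\lesssim\omega(1/L)$. Taking $r=s$ gives \eqref{eq:smoothing}.\qed

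\section{Optimality of the rate}\label{sec:lower}

We now show that the rate $h^{s-r}\omega(h)$ cannot be improved, for any choice of the cut-off. The norms below are allowed to be infinite.

\begin{theorem}\label{theo:lower}
Let $d,\si\ge1$ be integers, $\epsilon\in\{\pm1\}$, $s\ge\max(s_c,0)$ and $r\ge0$.\\
$1.$ For every open ball $\mathcal B\subset H^s(\R^d)$, there exist $c,h_0>0$ with the following property. For each $h\le h_0$, there is $u_0\in\mathcal B$ such that $T_*>h$ and
\[
\sup_{0\le t\le h}\|u(t)-u^h(t)\|_{H^r}\ge c\,h^{s-r}\omega(h).
\]
$2.$ Let $\ell(h)>0$ tend to zero as $h\to0$. For all $u_0$ in a dense $G_\delta$ subset of $H^s(\R^d)$,
\[
\limsup_{h\to0}\ \sup_{0\le t\le h}\frac{\|u(t)-u^h(t)\|_{H^r}}{\ell(h)\,h^{s-r}\omega(h)}=\infty .
\]
\end{theorem}

\begin{remark}
The second point shows that the $o(\cdot)$ in Theorem~\ref{theo:main} cannot be quantified. For instance, convergence in $H^{s_c}$ may be arbitrarily slow. The first point shows that for $r\ge s+\mu$, there is no ball of $H^s$ on which $u-u^h$ tends to zero uniformly in $H^r$.
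\end{remark}

We first treat the source term evaluated at free solutions.

\begin{lemma}\label{lem:picard}
For all small $h$, there exist $t_h\in(0,h]$ and $\psi$, with $\|\psi\|_{L^2}=1$ and spectrum in $\{1/h\le|\xi|\lesssim1/h\}$, such that
\[
\Gamma(f)=\int_0^{t_h}\int_{\R^d}R_h(Uf)\,\overline{U\psi}\,dxdt
\]
satisfies $\sup_{\|f\|_{H^s}\le1}|\Gamma(f)|\gtrsim h^s\omega(h)$.
\end{lemma}
\begin{proof}
Let $\eta\in(0,1)$ be a small constant, to be fixed below. Choose $\kappa\ge2$ such that $|\chi|\le\eta$ on $\{|\xi-\kappa e_1|\le1\}$, where $e_1=(1,0,\dots,0)$. Choose $0<\beta\le1/(2\sqrt d)$ such that $|1-\chi|\le\eta$ on $\{|\xi|\le2\sqrt d\beta\}$. We define a box $B=[-\lambda_1,\lambda_1]\times[-\lambda_2,\lambda_2]^{d-1}$ and a function $\phi$ as follows.
\begin{itemize}
\item If $\mu<1$: $\lambda_1=\lambda_2=\beta/h$ and $\widehat\phi=\lambda_1^{-s-d/2}\one_B$.
\item If $\mu=1$, outside the logarithmic case: $\lambda_1=\lambda_2=1$ and $\widehat\phi=\one_B$.
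\item In the logarithmic case: $\lambda_1=1$, $\lambda_2=h^{-1/2}$ and
\[
\widehat\phi(\xi)=\big(\log(1/h)\big)^{-1/2}\jb{\xi'}^{1-d}\one_B(\xi).
\]
\end{itemize}
Let $\Lambda=(2\pi)^{-d/2}\|\widehat\phi\|_{L^1}$. In the three cases, $\Lambda$ is comparable to $\lambda_1^{d/2-s}$, $1$ and $(\log(1/h))^{1/2}$, respectively. For small $h$, we have in each case
\begin{equation}\label{eq:param}
\lambda_1\le\lambda_2\le\frac\beta h,\quad h\lambda_2^2\le\lambda_1,\quad\|\phi\|_{H^s}\lesssim1,\quad\frac h{\lambda_1}\Lambda^{2\si}\approx\omega(h).
\end{equation}
Set $c_0=1/(2d+2)$, and
\[
\widehat\psi(\xi)=|B|^{-1/2}\one_B\Big(\xi-\frac\kappa he_1\Big),\quad t_h=\frac{c_0h}{\kappa\lambda_1},\quad\Phi=U\phi,\quad\Psi=U\psi .
\]
Let $\Omega=\{|x_1|\le c_0/\lambda_1,\ |x_j|\le c_0/\lambda_2\text{ for }j\ge2\}$. For $\xi\in B$, $x\in\Omega$ and $0\le t\le t_h$, \eqref{eq:param} gives
\[
|x\cdot\xi|+t|\xi|^2+2t\kappa|\xi_1|/h\le(2d+2)c_0=1.
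\]
Since $\cos1>1/2$, the Fourier integrals defining $\Phi$ and $\Psi$ show that $|\Phi|\ge\Lambda/2$ and $|\Psi|\ge\frac12(2\pi)^{-d/2}|B|^{1/2}$ on $[0,t_h]\times\Omega$. As $|\Omega||B|=(4c_0)^d$, we get
\begin{equation}\label{eq:positive}
\int_{\R^d}|\Phi|^{2\si}|\Psi|^2dx\ge c_1\Lambda^{2\si},\qquad0\le t\le t_h,
\end{equation}
where $c_1>0$ depends only on $d$ and $\si$.

The function $R_h(\Phi+z\Psi)$ is a polynomial in $(z,\overline z)$, and the coefficient of the monomial $z$ is
\begin{equation}\label{eq:coef}
\si|\Phi|^{2\si}\Psi+\big(|\Phi|^{2\si}-(\Pi_h|\Phi|^2)^\si\big)\Psi-\si(\Pi_h|\Phi|^2)^{\si-1}\Pi_h(\Psi\overline\Phi)\Phi .
\end{equation}
The spectra of $|\Phi|^2$ and $\Psi\overline\Phi$ lie in $2B$ and $\kappa e_1/h+2B$, respectively. We bound $L^\infty$ norms by $L^1$ norms of Fourier transforms, and use the choice of $\beta$ and $\kappa$:
\[
\|\Phi\|_{L^\infty_x}\le\Lambda,\quad\big\|(1-\Pi_h)|\Phi|^2\big\|_{L^\infty_x}\le\eta\Lambda^2,\quad\|\Pi_h(\Psi\overline\Phi)\|_{L^2_x}\le\eta\Lambda .
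\]
So the last two terms of \eqref{eq:coef} have total $L^2_x$ norm at most $C_\si\eta\Lambda^{2\si}$. Fix $\eta$ with $C_\si\eta\le c_1/2$. By \eqref{eq:positive} and \eqref{eq:param}, the coefficient of $z$ in $\Gamma(\phi+zh^s\psi)$ has modulus at least
\[
\frac{c_1}2h^st_h\Lambda^{2\si}\approx h^s\omega(h).
\]
All norms on the polynomials of degree at most $n$ in $(z,\overline z)$ are equivalent. Hence $|\Gamma(\phi+zh^s\psi)|\gtrsim h^s\omega(h)$ for some $|z|\le1$. The lemma follows, since $\|\phi+zh^s\psi\|_{H^s}\lesssim1$ and $\Gamma$ is homogeneous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:lower}]
We may replace $\mathcal B$ by a closed ball with the same center $f_0$ and a small radius $\delta$. We work on $I=[0,h]$. For $u_0\in\mathcal B$, \eqref{eq:w} gives $w^h=\D R_h(Uu_0)+y^h$, with
\begin{equation}\label{eq:y}
y^h=\D\big(F_h(u)-F_h(u^h)\big)+\D\big(R_h(u)-R_h(Uu_0)\big).
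\end{equation}

Suppose that $s>s_c$. By \eqref{eq:Z} and \eqref{eq:lip}, the maps $F_0$ and $F_h$ are $\O(h^\theta)$-Lipschitz from bounded subsets of $S^s(I)$ to $N^s(I)$, for some $\theta>0$. So for small $h$, uniformly in $u_0\in\mathcal B$, the solution $u$ exists on $I$, both $u$ and $u^h$ are bounded in $X^s$, and $\|u-Uu_0\|_{X^s}=\O(h^\theta)$. By \eqref{eq:w} and \eqref{eq:source2}, $\|w^h\|_{S^s}=\O(\omega(h))$. The first term in \eqref{eq:y} is therefore $\O(h^\theta\omega(h))$ in $S^s$. Next, $\D R_h:X^s\to S^s$ is a homogeneous polynomial of degree $n$ over $\R$, of norm $\O(\omega(h))$ by \eqref{eq:source2}. By polarization, it is $\O(\omega(h))$-Lipschitz on bounded sets. Thus
\begin{equation}\label{eq:ysub}
\|y^h\|_{S^s}\le C(\mathcal B)h^\theta\omega(h).
\end{equation}

Suppose that $s=s_c$, so $\omega=1$. For small $h$ we have $\|Uf_0\|_{W(I)}\le\delta$, hence $\|Uu_0\|_W\lesssim\delta$ on $\mathcal B$. If $\delta$ is small, \eqref{eq:lipW} shows that $u$ exists on $I$, that $u$ and $u^h$ are $\O(\delta)$ in $W$, and that both differ from $Uu_0$ by $\O(\delta^n)$ in $W$. Applying \eqref{eq:lipW} to \eqref{eq:y}, we get, with $C$ independent of $\delta$,
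\begin{equation}\label{eq:ycrit}
\|y^h\|_{S^s}\le C\delta^{n+2\si}\omega(h).
\end{equation}

Now take $t_h$, $\psi$ and $\Gamma$ from Lemma~\ref{lem:picard}, and $f$ with $\|f\|_{H^s}\le1$ and $|\Gamma(f)|\gtrsim h^s\omega(h)$. The map $\tau\mapsto\Gamma(f_0+\tau\delta f)$ is a polynomial of degree $n$ on $[-1,1]$, with leading coefficient $\delta^n\Gamma(f)$. So there is $u_0\in\mathcal B$ with $|\Gamma(u_0)|\ge c_2\delta^nh^s\omega(h)$, where $c_2>0$ is independent of $\delta$ and $h$. Since $\|\psi\|_{H^{-s}}\le h^s$,
\[
\big|\big(w^h(t_h),U(t_h)\psi\big)_{L^2}\big|\ge|\Gamma(u_0)|-h^s\|y^h\|_{S^s}\ge\frac{c_2}2\delta^nh^s\omega(h).
\]
The last inequality follows from \eqref{eq:ysub} or \eqref{eq:ycrit}, if first $\delta$ and then $h$ are small enough. As $\|\psi\|_{H^{-r}}\le h^r$, the first point is proved.

For the second point, let $O_k$ be the set of $u_0\in H^s$ for which there exist $h<1/k$ and $t\in[0,h]$, with $t<T_*$, such that
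\[
\|u(t)-u^h(t)\|_{H^r}>k\,\ell(h)h^{s-r}\omega(h).
\]
Both flows are continuous with values in $L^2$, and the $H^r$ norm is lower semicontinuous on $L^2$. Hence $O_k$ is open. It is dense by the first point. By Baire's theorem, $\bigcap_kO_k$ is the required set.
\end{proof}

\appendix

\section{Divergence in the supercritical case}

Below the critical regularity, $u^h$ is still globally defined, but in general it has no limit in $C([0,T];H^s)$, however small $T$ is. The proof combines the small dispersion argument of \cite{BGT,CCT} with Baire's theorem. Results of this type were obtained in \cite{ST,CG}, where the data are regularized instead of the equation.

\begin{proposition}
Let $0<s<s_c$. For all $u_0$ in a dense $G_\delta$ subset of $H^s(\R^d)$,
\[
\limsup_{h\to0}\ \sup_{0\le t\le h}\|u^h(t)\|_{H^s}=\infty .
\]
\end{proposition}
\begin{proof}
Consider the set of $u_0$ such that $\|u^h(t)\|_{H^s}>k$ for some $h<1/k$ and $t\in[0,h]$. It is open, as above, and we must show that it is dense. Let $f_0\in\Sch(\R^d)$, let $g(x)=\delta e^{-|x|^2}$ with $\delta>0$ arbitrarily small, and set
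\[
u_0=f_0+h^{s-d/2}g(\cdot/h),\qquad\text{so that}\quad\|u_0-f_0\|_{H^s}\le\|g\|_{H^s}.
\]
Let $v^h$ solve \eqref{eq:sat} with datum $f_0$. Since $H^d(\R^d)$ is an algebra, $v^h$ is bounded in $H^d$ on a fixed time interval, uniformly in $h$. With $\tau_h=h^{\si(d-2s)}=h^{2+2\si(s_c-s)}$, write
\[
v^h(t,x)=h^{s-d/2}b\Big(\frac t{\tau_h},\frac xh\Big),\qquad(u^h-v^h)(t,x)=h^{s-d/2}z\Big(\frac t{\tau_h},\frac xh\Big).
\]
Then $\|b\|_{L^\infty}=\O(h^{d/2-s})$ on bounded time intervals, and
\[
i\d_tz+h^{2\si(s_c-s)}\Delta z=\epsilon\big(F_1(b+z)-F_1(b)\big),\qquad z_{\mid t=0}=g.
\]
The operator $\Pi_1$ is bounded on $L^\infty$, and maps both $L^1$ and $L^2$ to $L^2\cap L^\infty$. Hence $F_1$ is Lipschitz on bounded subsets of $L^2$. Moreover, each term in the expansion of $F_1(b+z)-F_1(b)-F_1(z)$ contains both $b$ and $z$. This difference is therefore $\O(\|b\|_{L^\infty})$ in $L^2$, as long as $z$ is bounded in $L^2$ and $\|b\|_{L^\infty}\le1$.

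The solution of $i\d_tz_0=\epsilon F_1(z_0)$ with datum $g$ is
\[
z_0(t)=ge^{-i\epsilon tV},\qquad V=(\Pi_1g^2)^\si ,
\]
and it belongs to $C(\R;H^2)$. Gronwall's lemma and a continuity argument give $z(t)\to z_0(t)$ in $L^2$ as $h\to0$, for each $t>0$. The rescaling preserves the $\dot H^s$ norm, so
\[
\liminf_{h\to0}\|u^h(t\tau_h)\|_{H^s}\ge\|z_0(t)\|_{\dot H^s}-C(f_0).
\]
Now $V$ is a nonzero real Schwartz function, so $\nabla V$ does not vanish on some closed ball. On this ball, $z_0(t)$ converges weakly to zero as $t\to\infty$, while $|z_0(t)|=g>0$. By Rellich's theorem, $\|z_0(t)\|_{\dot H^s}\to\infty$. It remains to choose $t$ large, and then $h$ small, noting that $t\tau_h\le h$ for small $h$.
\end{proof}

\end{document}
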